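\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sy}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{Privately Learning a Gaussian in Polynomial Time:\\ Sharp Sample Bounds}
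\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give polynomial-time, outlier-robust, differentially private (DP) algorithms that learn a $d$-dimensional Gaussian to total variation error $\alpha$ with probability $1-\beta$. Their sample bounds hide no logarithms. Write $L=\log(1/\alpha)$.
\begin{itemize}
\item Under pure DP, if $\|\mu\|\le R$ and $I\preceq\Sigma\preceq\kappa I$, we use
\[
O\Big(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2\sqrt L+L\log(1/\beta)}{\alpha\eps}+\frac{d^2\log(d\kappa)+d\log R}{\eps}\Big)
\]
samples and tolerate an $\Omega(\alpha/L)$ fraction of adversarial outliers. Under approximate DP the last term becomes $\log(2+\eps/\delta)/\eps$. The best previous bounds lost unspecified polylogarithmic factors and were quadratic in $\log(1/\beta)$.
\item The pure DP bound exceeds the information-theoretic optimum only by the factors $\sqrt L$ and $L$. We show that an efficient learner improving on either factor would solve a testing problem that we prove hard for low-degree polynomials and for statistical queries. The barrier for $\sqrt L$ holds even at constant success probability.
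\end{itemize}
If these testing problems are hard, the display is the polynomial-time sample complexity of pure DP Gaussian learning, up to a constant factor, whenever the parameters are polynomially related.
\end{abstract}

\section{Introduction}

Learning a Gaussian on $\R^d$ to total variation error $\alpha$ takes $\Theta((d^2+\log(1/\beta))/\alpha^2)$ samples. Many works ask how much differential privacy adds to this, and whether the answer changes when the learner must be efficient \cite{KLSU19,BKSW21,AAK21,AL22,KMV22,HKM22}. Alabi, Kothari, Tankala, Venkat and Zhang \cite{AKTVZ23} obtained efficient, robust, private learners with nearly quadratic dependence on $d$. Concurrently, Hopkins, Kamath, Majid and Narayanan \cite{HKMN23} obtained the right powers of $\alpha$ and $\eps$ as well. To our knowledge, their bounds have remained the best for efficient algorithms.

Those bounds are optimal up to unspecified logarithmic factors, apart from a term $\log^2(1/\beta)/\alpha^2$. Better bookkeeping alone is unlikely to remove all the logarithms. Georgiev and Hopkins \cite{GH22} observed that a private estimator with tiny failure probability is robust, and efficient robust estimators appear to lose a power of $\log(1/\alpha)$ \cite{DKS17}. This leaves two questions. Which logarithms must an efficient private learner pay? Must it pay any when $\beta$ is a constant?

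\paragraph{This Work} We answer both questions for pure DP. Our algorithms pay $\sqrt{\log(1/\alpha)}$ on the term $d^2/(\alpha\eps)$ and $\log(1/\alpha)$ on the term $\log(1/\beta)/(\alpha\eps)$. On every other term they lose only a constant. We then give reductions indicating that both remaining factors are inherent. The algorithmic results are unconditional, while the necessity of the two factors rests on an explicit average-case conjecture.

\subsection{Our Results}

\begin{definition}[Privacy and corruption]
An algorithm $\mathcal M$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\mathcal M(Y)\in A]\le e^\eps\Pr[\mathcal M(Y')\in A]+\delta$ for all events $A$ and all datasets $Y,Y'$ that differ in one point. It is \emph{$\eps$-DP} if $\delta=0$. An \emph{$\eta$-corrupted sample} is obtained from $n$ i.i.d.\ points by an adversary who sees them and replaces at most $\eta n$ of them. An \emph{$(\alpha,\beta)$-learner}, given a sample from a Gaussian $P$, outputs a Gaussian $\widehat P$ such that $\TV(P,\widehat P)\le\alpha$ with probability at least $1-\beta$.
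\end{definition}

Throughout, $\alpha,\beta,\delta\in(0,1/2]$, $\eps\in(0,1]$, $\kappa,R\ge2$ and $L=\log(1/\alpha)$. The letters $C$ and $c$ denote large and small positive absolute constants, which may change from line to line.

\begin{theorem}[Pure DP Gaussian estimation]\label{thm:pure}
There is a polynomial-time $\eps$-DP $(\alpha,\beta)$-learner for the Gaussians $\cN(\mu,\Sigma)$ with $\|\mu\|\le R$ and $I\preceq\Sigma\preceq\kappa I$. It works on $\eta$-corrupted samples provided that $\eta\le c\alpha/L$ and
\[
n\ge C\Big(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2\sqrt L+L\log(1/\beta)}{\alpha\eps}+\frac{d^2\log(d\kappa)+d\log R}{\eps}\Big).
\]
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Reference & Sample complexity & Error from outliers\\ \midrule
\cite{AKTVZ23} (constant $\beta$) & $\widetilde O\big(\frac{d^2}{\alpha^2\eps}+\frac{d^2\log\kappa+d\log R}{\eps}\big)$ & $O(\sqrt\eta)$\\[5pt]
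\cite{HKMN23} & $\widetilde O\big(\frac{d^2+\log^2(1/\beta)}{\alpha^2}+\frac{d^2+\log(1/\beta)}{\alpha\eps}+\frac{d^2\log\kappa+d\log R}{\eps}\big)$ & $\widetilde O(\eta)$\\[4pt] \midrule
Theorem \ref{thm:pure} & $O\big(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2\sqrt L+L\log(1/\beta)}{\alpha\eps}+\frac{d^2\log(d\kappa)+d\log R}{\eps}\big)$ & $O(\eta\log\frac1\eta)$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time pure DP learners. Only $\widetilde O$ hides logarithmic factors.}
\end{table}

\paragraph{Approximate DP Algorithm} We deduce Theorem \ref{thm:pure} from a result whose sample bound involves no range for $\mu$ or $\Sigma$.

\begin{theorem}[Approximate DP Gaussian estimation]\label{thm:approx}
Let $\ell=\min\{\log(1/\beta),\,d^2+\log(1/\delta)\}$. There is a polynomial-time $(\eps,\delta)$-DP $(\alpha,\beta)$-learner for nondegenerate Gaussians. It works on $\eta$-corrupted samples provided that $\eta\le c\alpha/L$ and
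\[
n\ge C\Big(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2\sqrt L+L\ell}{\alpha\eps}+\frac{\log(2+\eps/\delta)}{\eps}\Big).
\]
\end{theorem}

As in \cite{AKTVZ23,HKMN23}, the running time depends on the number of bits needed to describe the scale of the Gaussian; see Section \ref{sec:model}. The authors of \cite{HKMN23} name three possible improvements of their theorems: replacing $\log^2(1/\beta)$ by $\log(1/\beta)$, replacing $\widetilde O(\eta)$ by $O(\eta\log(1/\eta))$, and capping the private dependence on $\log(1/\beta)$ at $\log(1/\delta)$. Theorem \ref{thm:approx} achieves the first two, and the third up to the factor $L$.

\paragraph{Pure DP Lower Bound} We first record the benchmark for algorithms with unlimited time.

\begin{proposition}[Inefficient learner]\label{prop:ineff}
With no restriction on running time, Theorem \ref{thm:pure} holds for $\eta\le c\alpha$ and
\begin{equation}\label{eq:opt}
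n\ge C\Big(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2+\log(1/\beta)}{\alpha\eps}+\frac{d^2\log(d\kappa)+d\log R}{\eps}\Big).
\end{equation}
\end{proposition}

For $d\ge2$ and $\alpha,\beta\le c$, every $\eps$-DP learner needs a constant multiple of each term of \eqref{eq:opt}. The first term is classical, and the others are packing bounds \cite{KLSU19,HKM22,AKTVZ23,BKSW21}. So Theorem \ref{thm:pure} is unconditionally optimal when $\eps\ge\alpha L$. One would like to attain \eqref{eq:opt} efficiently for all parameters. The next result is evidence that this cannot be done.

\begin{theorem}[Computational lower bound]\label{thm:lower}
For every $a\ge1$ there is $c_a>0$ such that the following holds for large $d$. Let $d^{-a}\le\alpha\le c_a$, $\eps\ge d^{-a}$ and $e^{-d^a}\le\beta\le1/10$. There are two explicit problems of testing $\cN(0,I_d)$ against a random alternative with these properties.
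\begin{enumerate}
\item[(i)] For both problems, every polynomial $p$ of degree at most $c_a\sqrt d$ in $d^{3a+3}$ samples has $|\E_{\rm alt}p-\E_{\rm null}p|=o(\sqrt{\mathrm{Var}_{\rm null}\,p})$. Statistical query (SQ) algorithms of tolerance $d^{-3a}$ need $2^{c_a\sqrt d}$ queries.
\item[(ii)] Suppose an $\eps$-DP $(\alpha,\beta)$-learner for $\{\cN(0,\Sigma):I\preceq\Sigma\preceq2I\}$ uses
\[
n\le c_a\,\frac{d^2\sqrt L+L\log(1/\beta)}{\alpha\eps}
\]
uncorrupted samples. Then one call to it, plus polynomial time, solves one of the two problems with advantage $1/3$.
\end{enumerate}
\end{theorem}

\begin{conjecture}\label{conj}
No polynomial-time algorithm solves either problem of Theorem \ref{thm:lower} with advantage $1/3$ from $d^{3a+3}$ samples.
\end{conjecture}

Part (i) is the customary evidence for such a conjecture \cite{DKS17,KWB19}. Under the conjecture, Theorem \ref{thm:pure} is optimal among efficient algorithms in the stated range, up to a constant depending on $a$.

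\subsection{Additional Related Work}

\paragraph{Private Estimation} The closest work is \cite{HKMN23}. We follow its plan of scoring a parameter by a convex relaxation of the number of points one must change to justify it; see also \cite{AD20,AUZ23}, and \cite{ABMT25} for regression. Sampling from level sets by computing their volumes is also from \cite{HKMN23}. Testing before a truncated exponential mechanism goes back to \cite{DL09,BGSUZ21}. Repeated preconditioning is from \cite{KLSU19} and is central to \cite{AKTVZ23}. Our noise distribution is a relative of the $K$-norm mechanism \cite{HT10} and of the nuclear-norm noise used to release covariances of bounded data \cite{DNM26}. Passing to pure DP by mixing with a uniform distribution is a known device; see \cite{LWMW25}.

\paragraph{Robust Statistics} Our certificates are low-degree relatives of the sum-of-squares programs in \cite{KMZ22,KMV22}. Packing semidefinite programs for reweighting appear in \cite{CDG19}. Proving that good weights exist by duality and randomized rounding follows \cite{DKP20}.

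\paragraph{Lower Bounds for DP} The moment-matching construction in Section \ref{sec:lower} is that of \cite{DKS17}. Our bound on the $L\log(1/\beta)$ term is the argument of \cite{GH22} applied to a covariance instance of that type. Such arguments, like the recent bound for Bayesian mean estimation in \cite{CDMM26}, give dimension-dependent lower bounds only when $\beta$ is exponentially small. The new part of Theorem \ref{thm:lower} is the $d^2\sqrt L$ term, which holds at $\beta=1/10$.

\subsection{Organization}
Section \ref{sec:tech} outlines the ideas and Section \ref{sec:prelim} collects tools. Section \ref{sec:coarse} finds an estimate of constant accuracy, and Section \ref{sec:refine} halves its error. Section \ref{sec:together} combines them. Section \ref{sec:lower} proves the lower bound.

\section{Techniques}\label{sec:tech}

\subsection{Private Estimation}
We treat mean and covariance together, as the second moment matrix of $(1,x)$.

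\paragraph{A Coarse Estimate} To locate this matrix with no prior range, we use a semidefinite program in which each data point has a matrix-valued weight. Setting one weight to zero preserves every constraint except the deletion budget, which gives low sensitivity. A comparison lemma shows that any two solutions are close on \emph{every} dataset. We use the program once for the spectral norm and once for the Frobenius norm.

\paragraph{Refinement with Huber Noise} Deleting a $\tau$ fraction of a Gaussian sample can move the average of the quadratic form with matrix $U$ by about $\tau(\sqrt L\,\|U\|_F+L\|U\|_{\op})$. The usual volume analysis of the exponential mechanism sees only the worst direction, and so costs $d^2L$. But the worst directions have low rank, and there are few of them.

To use this, we take the infimal convolution of the deletion score with a Huber function of the eigenvalues. The gradients of this function are small in both norms, so deleting additional points never pays. The score then equals the Huber function up to a small \emph{additive} error. The output is therefore comparable to an explicit rotation-invariant noise, whose moments we bound by integration by parts.

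\subsection{Pure DP Lower Bound}
We construct a distribution that efficient tests appear unable to distinguish from a Gaussian $P$, but that is within distance $\alpha/\sqrt L$ of a different Gaussian $P'$. On it, an efficient learner outputs nearly $P$. By group privacy, it does so on samples from $P'$ with probability $e^{-O(\eps n\alpha/\sqrt L)}$. We choose the pair at random so that, given $P'$, no answer is near $P$ with probability above $e^{-\Omega(d^2)}$. This entropy takes over the role that a tiny $\beta$ has in \cite{GH22}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation} Let $\Sy$ be the space of symmetric $(d+1)\times(d+1)$ matrices, of dimension $D=\binom{d+2}2$. On matrices, $\|\cdot\|$ is the Frobenius norm, and $\|A\|_S=\|S^{-1/2}AS^{-1/2}\|$. The \emph{corner} of $A$ is its top left entry. Let $\Sy_0$ be the subspace with corner $0$, and $A^\circ$ the orthogonal projection of $A$ onto $\Sy_0$.

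Put $z(x)=(1,x)(1,x)^\top$ and $M(P)=\E_Pz$. The functions $\ip{V,z(x)}$ are exactly the polynomials of degree at most two, which we call quadratics. Every positive definite matrix with corner $1$ equals $M(P)$ for a unique Gaussian $P$. The quantity
\[
\dist(P,P')=\|M(P)-M(P')\|_{M(P')}
\]
is invariant under affine changes of coordinates. We write $X$ for the clean sample, $Y$ for its corruption, and $\widehat\E$ for the average over $X$. For $w\in[0,1]^n$, let $\del(w)=\frac1n\sum_i(1-w_i)$.

\begin{fact}[Gaussian estimates]\label{fact:gauss}
Let $P,P'$ be Gaussians and $M=M(P)$.
\begin{enumerate}
\item[(i)] Every quadratic $q$ has $\|q\|_{L^8(P)}\le7\|q\|_{L^2(P)}$. Also $\mathrm{Var}_P\ip{V,z}\le2\tr(VMVM)$.
\item[(ii)] If $\rho=\dist(P,P')\le c$, then $\chi^2(P\|P')\le C\rho^2$. Hence $|\E_Pg-\E_{P'}g|\le C\rho\|g\|_{L^2(P')}$ for all $g$, and $\TV(P,P')\le C\rho$.
\item[(iii)] $\TV(P,P')\ge c\min\{1,\dist(P,P')\}$ \cite{DMR18,AAL23}.
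\item[(iv)] If $\|M-I\|\le1/2$, $U\in\Sy_0$ and $s\ge1$, then $\Pr_P\big[|\ip{U,z-I}|>C(\sqrt s\|U\|+s\|U\|_{\op})\big]\le e^{-s}$.
\end{enumerate}
\end{fact}
Here (i) is hypercontractivity together with Wick's formula, (ii) follows from the closed form of the divergence, and (iv) follows from the Hanson--Wright inequality.

\subsection{Computational Model and Numerical Issues}\label{sec:model}
We count arithmetic operations on real numbers. The algorithm is given $B\ge1$ with $2^{-B}I\preceq M(P)\preceq2^BI$. Its running time is polynomial in $n,d,B$ and $\log(1/\delta)$. Neither its privacy nor its sample size depends on $B$.

The algorithm first replaces each point with $\|x\|^2>8\cdot2^Bdn/\beta$ by $0$. This does not affect privacy. By Markov's inequality, it changes a clean point with probability at most $\beta/8$. We use the ellipsoid method \cite{GLS88} and the following result.

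\begin{fact}[Sampling and volume \cite{DFK91,LV06}; for imperfect oracles see {\cite[Section 4.1]{HKMN23}}]\label{fact:sample}
Let $K\subset\R^D$ be a convex body with a weak membership oracle and known inner and outer balls of radii $r_1,r_2$. Let $F$ be a convex $\lambda$-Lipschitz function on $K$ that can be evaluated to any precision. In time $\poly(D,\log(r_2/r_1),\lambda r_2,\log(1/\zeta))$ one can sample, within total variation distance $\zeta$, from the density on $K$ proportional to $e^{-F}$. In time that is also polynomial in $1/\xi$, one can estimate $\vol K$ within a factor $e^{\pm\xi}$ with probability $1-\zeta$.
\end{fact}

We always take $\zeta$ to be a small multiple of $\min\{\beta,\delta\}$ divided by the number of calls. The resulting errors are absorbed into $\beta$ and $\delta$, and we analyze exact samplers below.

\subsection{Regularity of Gaussian Samples}

\begin{fact}[Relative uniform convergence \cite{LLS01}]\label{fact:lls}
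Let $\mathcal H$ be a class of sets of VC dimension at most $v$, and let $a,\nu\in(0,1/2]$. If $n\ge C(v\log(1/\nu)+\log(1/\beta'))/(a^2\nu)$, then with probability $1-\beta'$ the empirical measure $P_n$ satisfies $|P_n(H)-P(H)|\le a(P_n(H)+P(H)+\nu)$ for all $H\in\mathcal H$.
\end{fact}

Let $\mathcal F$ consist of the functions $t+q\cdot1_E$, where $t\in\R$, $q$ is a quadratic, and $E$ is an ellipsoid or $\R^d$. Call $\varphi:\R^d\to\R^D$ \emph{admissible} if $\ip{u,\varphi}\in\mathcal F$ and $\|\ip{u,\varphi}\|_{L^8(P)}\le20\|u\|$ for all $u$. Set
\[
\gamma=\frac{D+\log(8/\beta)}{n},\qquad \sigma=C\sqrt\gamma,\qquad \tau_*=\gamma^{3/4}.
\]

\begin{lemma}[Regularity]\label{lem:reg}
Let $\gamma\le c$. With probability $1-\beta/8$, the sample $X$ is \emph{regular}, meaning that the following hold for all admissible $\varphi$ simultaneously.
\begin{enumerate}
\item[(a)] For all $f=\ip{u,\varphi}$, $T>0$ and $w\in[0,1]^n$,
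\[
\tfrac1n\textstyle\sum_iw_if(X_i)^2\ge\E_P\min(f^2,T^2)-\sigma\|u\|^2-(\del(w)+\tau_*)T^2 .
\]
\item[(b)] Some $w^*\in[0,1]^n$ has $\del(w^*)\le\tau_*$ and $\big\|\frac1n\sum_iw_i^*\varphi(X_i)\varphi(X_i)^\top-\E_P\varphi\varphi^\top\big\|_{\op}\le\sigma$.
\item[(c)] $|P_n(q>0)-P(q>0)|\le\sigma$ for every quadratic $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{f>t\}$ and $\{|f|>t\}$ with $f\in\mathcal F$ are Boolean combinations of boundedly many quadric regions. They therefore form a class of VC dimension $O(D)$. Apply Fact \ref{fact:lls} with $\nu_j=2^{-j}$, $\beta'=2^{-j}\beta/8$ and $a_j=C\sqrt{\gamma j2^j}$, for $j=1,\dots,J$. Here $J$ is the last index with $a_J\le1/2$, so $\nu_J\le C\gamma\log(1/\gamma)$. Given $H$, take the largest $j\le J$ with $P(H)\le2\nu_j$. Then $|P_n(H)-P(H)|\le10a_j\nu_j$, and hence
\[
|P_n(H)-P(H)|\le C\sqrt\gamma\,P(H)^{1/3}+C\gamma\log(1/\gamma).
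\]
This gives (c). Now take $H=\{f^2>t\}$, use $P(H)\le\min\{1,(400\|u\|^2/t)^4\}$, and integrate over $t\in[0,s]$:
\begin{equation}\label{eq:trunc}
|\widehat\E\min(f^2,s)-\E_P\min(f^2,s)|\le C\sqrt\gamma\,\|u\|^2+Cs\gamma\log(1/\gamma).
\end{equation}
Since $w_if^2\ge\min(f^2,T^2)-(1-w_i)T^2$, part (a) follows.

For (b), let $\Phi=\E_P\varphi\varphi^\top$. By semidefinite duality, the least $\del(w)$ subject to $\frac1n\sum_iw_i\varphi(X_i)\varphi(X_i)^\top\preceq\Phi+\sigma I$ equals
\begin{equation}\label{eq:dual}
\sup_{A\succeq0}\ \widehat\E\min(1,\varphi^\top A\varphi)-\ip{A,\Phi+\sigma I}.
\end{equation}
Fix $A=\sum_j\lambda_jv_jv_j^\top$ with orthonormal $v_j$. For uniform signs $\xi_j$ put $u_\xi=\sum_j\xi_j\sqrt{\lambda_j}v_j$ and $f_\xi=\ip{u_\xi,\varphi}$. Then $\|u_\xi\|^2=\tr A$ and $\E_\xi f_\xi^2=\varphi^\top A\varphi$. At a fixed point, $W=f_\xi^2/(\varphi^\top A\varphi)$ has mean $1$ and $\Pr[W>t]\le2e^{-t/2}$. So $\E_\xi\min(W,s)\ge1-\sqrt\gamma$ for $s=2\log(4/\sqrt\gamma)$. Also $\min(f_\xi^2,s)\ge\min(1,\varphi^\top A\varphi)\min(W,s)$. With \eqref{eq:trunc}, this gives
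\[
(1-\sqrt\gamma)\,\widehat\E\min(1,\varphi^\top A\varphi)\le\ip{A,\Phi}+C\sqrt\gamma\tr A+C\gamma\log^2(1/\gamma).
\]
As $\|\Phi\|_{\op}\le400$, the value \eqref{eq:dual} is at most $C\gamma\log^2(1/\gamma)\le\tau_*$. This yields $w^*$ and the upper bound in (b). For the lower bound, apply (a) to $w^*$ with $\|u\|=1$ and $T^2=\gamma^{-1/4}$. The truncation loses at most $\E_Pf^8/T^6\le C\gamma^{3/4}$, so it suffices to enlarge the constant in $\sigma$.
\end{proof}

The lemma is uniform in $\varphi$, so we may reuse the same sample in coordinates chosen adaptively.

\section{Coarse Estimation}\label{sec:coarse}

\begin{theorem}[Coarse estimate]\label{thm:coarse}
For each constant $\rho_0>0$ there are constants $C_0,c_0>0$ with the following property. If $\eps n\ge C_0(D+\log(2+\eps/\delta))$, there is a polynomial-time $(\eps,\delta)$-DP algorithm that outputs $\widehat P$ with $\dist(P,\widehat P)\le\rho_0$ whenever $X$ is regular and $\gamma,\eta\le c_0$.
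\end{theorem}

\paragraph{High-level overview} We describe a mechanism for nested convex sets, construct such sets from a semidefinite program, and run the mechanism twice.

\subsection{A Mechanism for Nested Convex Sets}

\begin{lemma}[Nested sets]\label{lem:nested}
Let $m$ be a multiple of $16$. For each dataset $Y$ let $K_0(Y)\subseteq\dots\subseteq K_m(Y)\subset\Sy$ be convex bodies or empty sets. Assume that
\begin{enumerate}
\item[(i)] $K_t(Y)\subseteq K_{t+1}(Y')$ for neighboring $Y,Y'$, and
\item[(ii)] $\vol K_m(Y)\le4^D\vol K_t(Y)$ whenever $K_t(Y)\neq\emptyset$.
\end{enumerate}
If $\eps m\ge C(D+\log(2+\eps/\delta))$, there is an $(\eps,\delta)$-DP mechanism that outputs a point of $K_m(Y)$ whenever $K_{m/8}(Y)\ne\emptyset$. It needs the first nonempty level only up to an additive $1$, and otherwise uses only volume estimates and uniform samples.
\end{lemma}

\begin{proof}
Let $\eps'=\eps/10$. Let $t_0(Y)$ be the first nonempty level, or $m+1$ if there is none. Compute $\tilde t\in\{t_0,t_0+1\}$, which has sensitivity at most $2$ by (i). Draw $N\in\{0,\dots,m/8\}$ with probability proportional to $e^{-\eps'|N-m/16|}$, and abort unless $\tilde t+N\le m/4+1$. The extreme values of $N$ have probability $O(\eps'e^{-\eps'm/16})\le\delta/10$, so this test is $(2\eps',\delta/4)$-DP. It always passes if $t_0\le m/8$.

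If the test passes, choose $t\in\{m/2,\dots,m\}$ with probability proportional to $e^{-\eps't}\vol K_t(Y)$, and output a uniform point of $K_t(Y)$.

Suppose the test can pass on one of two neighbors $Y,Y'$. Then level $m/2-1$ is nonempty for both. Put
\[
\nu_Y(A)=\sum_{t=m/2}^me^{-\eps't}\vol(A\cap K_t(Y)),\qquad Z_Y=\nu_Y(\Sy).
\]
We have $Z_Y\ge e^{-\eps'm/2}\vol K_{m/2}(Y)/(2\eps')$. By (ii), the term $t=m$ is therefore at most $\delta'Z_Y$, where $\delta'=2\eps'4^De^{-\eps'm/2}\le\min\{\eps'/2,\delta/10\}$. By (i),
\[
\nu_Y(A)\le e^{\eps'}\nu_{Y'}(A)+\delta'Z_Y .
\]
Exchanging $Y,Y'$ and taking $A=\Sy$ gives $Z_{Y'}\le e^{2\eps'}Z_Y$. Thus $\nu_Y(A)/Z_Y\le e^{3\eps'}\nu_{Y'}(A)/Z_{Y'}+\delta'$. Using volumes accurate to $e^{\pm\eps'}$ distorts each output law by at most $e^{\pm2\eps'}$. The second step is therefore $(7\eps',\delta/4)$-indistinguishable on $Y,Y'$, and composition finishes the proof.
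\end{proof}

\subsection{Certificates}

A \emph{moment form} is a linear functional $\Pi$ on polynomials of degree at most two in a variable $\Theta\in\Sy$ that is nonnegative on squares. We view it as a positive semidefinite form on affine functions, and order moment forms accordingly. Let $\mathcal B$ be the convex set of moment forms with
\[
\Pi[1]=1,\quad \Pi[\|\Theta\|^2]\le4^{B+1}D,\quad\Pi[\Theta]\succeq2^{-B-1}I,\quad 4\Pi[\tr(V\Theta V\Theta)]\ge4^{-B}\|V\|^2\ \text{ for all }V.
\]
We use two choices of a quadratic form $\Gamma_\Pi$ on $\Sy$, where $S$ is a public positive definite matrix:
\[
\Gamma^{(1)}_\Pi(V)=4\Pi[\tr(V\Theta V\Theta)],\qquad\Gamma^{(2)}_\Pi(V)=27\tr(VSVS).
\]

\begin{definition}[Certificate]
A \emph{level-$t$ certificate} for $Y$ consists of $\Pi\in\mathcal B$ and moment forms $\Pi_1,\dots,\Pi_n\preceq\Pi$ such that $\sum_i\Pi_i\succeq(n-t)\Pi$ and
\begin{equation}\label{eq:cert}
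\frac1n\sum_i\Pi_i\big[(g(\Theta)+\ip{V,z(Y_i)-\Theta})^2\big]\le\Pi[g^2]+\Gamma_\Pi(V)
\end{equation}
for all affine functions $g$ and all $V\in\Sy$. Its \emph{center} is $\Pi[\Theta]$. We write $J_t(Y)$ for the set of centers.
\end{definition}

For fixed $t$ these are linear matrix inequalities, so $J_t(Y)$ is convex. If $Y'$ differs from $Y$ at index $i$, then setting $\Pi_i=0$ shows that $J_t(Y)\subseteq J_{t+1}(Y')$.

\begin{lemma}[Comparison]\label{lem:compare}
Take two certificates for the same dataset, with forms $\Pi,\Pi'$ and levels at most $\tau n$, where $0<\tau\le1/4$. Fix $V$, and put $a=\ip{V,\Theta}$ and $a'=\ip{V,\Theta'}$, where $\Theta'$ is the variable of $\Pi'$. Then
\[
\Pi[a^2]+\Pi'[a'^2]-2\Pi[a]\Pi'[a']\le8\tau\big(\Gamma_\Pi(V)+\Gamma_{\Pi'}(V)\big).
\]
\end{lemma}

\begin{proof}
The left side is $Q=(\Pi\otimes\Pi')[(a-a')^2]$. Tensor products of positive semidefinite forms are positive semidefinite. Expanding $(\Pi-\Pi_i)\otimes(\Pi'-\Pi_i')\succeq0$ and averaging gives
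\begin{equation}\label{eq:overlap}
\frac1n\sum_i\Pi_i\otimes\Pi_i'\succeq(1-2\tau)\,\Pi\otimes\Pi'.
\end{equation}
Let $y_i=\ip{V,z(Y_i)}$ and $\lambda\in\R$. On quadratics in $a'$, the functional $\Pi'$ is the expectation over some real random variable. Apply \eqref{eq:cert} with $g=-\lambda(a-a')$ for each value of that variable, average, and use $\Pi_i'\preceq\Pi'$. This gives the first inequality below, and the second is symmetric:
\begin{align*}
\tfrac1n\textstyle\sum_i(\Pi_i\otimes\Pi_i')\big[(\lambda(a-a')-(y_i-a))^2\big]&\le\lambda^2Q+\Gamma_\Pi(V),\\
\tfrac1n\textstyle\sum_i(\Pi_i\otimes\Pi_i')\big[(\lambda(a-a')+(y_i-a'))^2\big]&\le\lambda^2Q+\Gamma_{\Pi'}(V).
\end{align*}
The two expressions being squared add up to $(2\lambda+1)(a-a')$. By \eqref{eq:overlap},
\[
\big[(2\lambda+1)^2(1-2\tau)-4\lambda^2\big]Q\le2\big(\Gamma_\Pi(V)+\Gamma_{\Pi'}(V)\big).
\]
For $2\lambda+1=1/(2\tau)$, the bracket equals $(1-2\tau)/(2\tau)\ge1/(4\tau)$.
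\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
Let $X$ be regular, $\gamma\le c$ and $M=M(P)$. There is $\theta^\star$ with $\|\theta^\star-M\|_M\le2\sigma$ that lies in $J_t(Y)$ for all $t\ge(\eta+\tau_*)n$. This holds for $\Gamma^{(1)}$, and for $\Gamma^{(2)}$ if $M\preceq3S$.
\end{lemma}

\begin{proof}
An orthonormal basis of the quadratics in $L^2(P)$ is admissible. Let $w^*$ be the weights from Lemma \ref{lem:reg}(b), and write $\E^*f=\frac1n\sum_iw_i^*f(X_i)$. Then $|\E^*fg-\E_Pfg|\le\sigma\|f\|_2\|g\|_2$ for quadratics $f,g$. Put $\theta^\star=\E^*z/\E^*1$. Taking $f=\ip{V,z-M}$ and $g=1$ gives $\|\theta^\star-M\|_M\le2\sigma$. In particular, $0.9M\preceq\theta^\star\preceq1.1M$.

Let $\Pi$ be evaluation at $\theta^\star$, which lies in $\mathcal B$. Let $\Pi_i=w_i^*\Pi$ if $Y_i=X_i$, and $\Pi_i=0$ otherwise. Since $\theta^\star$ is the weighted mean, the left side of \eqref{eq:cert} is at most
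\[
g(\theta^\star)^2+\E^*\ip{V,z-\theta^\star}^2\le g(\theta^\star)^2+\E^*\ip{V,z-M}^2\le g(\theta^\star)^2+3\tr(VMVM).
\]
The last term is at most $\Gamma_\Pi(V)$ in both cases, because $\tr(VAVA)$ is monotone in $A\succeq0$.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
Let $\tau\le1/160$ be a small constant, and let $m$ be the largest multiple of $16$ that is at most $\tau n$. Choose $c_0$ so that $\lceil(\eta+\tau_*)n\rceil\le m/8$. We run Lemma \ref{lem:nested} twice, each time with half the privacy budget. If an intermediate output is invalid, we abort.

\emph{Spectral step.} Use $\Gamma^{(1)}$. Let $\theta,\theta'\in J_m(Y)$, let $u\ne0$, and put $s=u^\top\theta u>0$ and $s'=u^\top\theta'u>0$. For $V=uu^\top$ we have $\Gamma_\Pi(V)=4\Pi[a^2]$. Since $\Pi[a^2]\ge s^2$, Lemma \ref{lem:compare} gives $(1-32\tau)(s^2+s'^2)\le2ss'$, and so $s'\le2s$. Thus $\theta'\preceq2\theta$ on every dataset. Define
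\[
K_t(Y)=\{S:\ \theta\preceq S\preceq2\theta\text{ for some }\theta\in J_t(Y)\}.
\]
If $\theta\in J_t$, then $K_t$ contains the order interval $[\theta,2\theta]$, and $K_m\subseteq[0,4\theta]$. So Lemma \ref{lem:nested} applies. By Lemma \ref{lem:complete}, on regular data its output satisfies $M/3\preceq S\preceq5M$.

\emph{Frobenius step.} Use $\Gamma^{(2)}$ with this $S$. By Lemma \ref{lem:compare}, any two centers satisfy $\ip{V,\theta-\theta'}^2\le432\tau\tr(VSVS)$ for all $V$. Hence $\|\theta-\theta'\|_S\le r:=21\sqrt\tau$. Let $K_t(Y)$ be the $r$-neighborhood of $J_t(Y)$ in $\|\cdot\|_S$. The volume ratio is at most $2^D$, so Lemma \ref{lem:nested} applies again. On regular data its output is within $2r+6\sigma$ of $M$ in $\|\cdot\|_S$. Project the output, in this norm, onto the matrices with corner $1$. This does not increase its distance to $M$. For small $\tau$ and $c_0$, the result is $M(\widehat P)$ for a Gaussian with $\dist(P,\widehat P)\le\rho_0$.

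\emph{Running time.} Let $\Pi^0$ be the moment form of $I+G/D$, where $G$ is a standard Gaussian vector in $\Sy$. It is strictly feasible for $\mathcal B$. Given a level-$t$ certificate, replace $\Pi$ by $(1-\xi)\Pi+\xi\Pi^0$, and $\Pi_i$ by $(1-\frac1{2n})((1-\xi)\Pi_i+\xi\Pi^0)$. The added part of the left side of \eqref{eq:cert} is at most
\[
\xi\big(1+\tfrac1{4n}\big)\Pi^0[g^2]+\xi\,2^{\poly(n,B)}\|V\|^2 ,
\]
while $\Gamma_\Pi(V)\ge4^{-B}\|V\|^2$. So for a suitable $\xi=2^{-\poly(n,B)}$, every inequality of level $t+1$ holds with slack $2^{-\poly(n,B)}$. The ellipsoid method therefore finds the first nonempty level up to an additive $1$. It also provides weak membership oracles and inner balls for the sets $K_t$ that the mechanism uses. Fact \ref{fact:sample} completes the implementation.
\end{proof}

\section{Refinement}\label{sec:refine}

In this section $\rho\le\rho_0$ for a small absolute constant $\rho_0$, and $L$ denotes $\log(1/\rho)$.

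\begin{theorem}[Halving the error]\label{thm:halve}
There is a polynomial-time $(\eps',\delta')$-DP algorithm that takes $Y$ and a public Gaussian $P_0$ and has the following guarantee. Suppose that $\dist(P,P_0)\le\rho$, that $X$ is regular, that $\gamma\le c\rho^2$ and $\eta\le c\rho/L$, and that
\begin{equation}\label{eq:halve}
\eps'n\ge\frac C\rho\Big(d^2\sqrt L+L\min\{\log(1/\beta'),\,d^2+\log(1/\delta')\}\Big).
\end{equation}
Then its output satisfies $\dist(P,\widehat P)\le\rho/2$ with probability $1-\beta'$.
\end{theorem}

\subsection{Algorithm}
Change coordinates so that $P_0=\cN(0,I)$. Then $M=M(P)$ satisfies $\|M-I\|\le\rho$. For large constants $K$ and $C_1$, define
\begin{gather*}
Z(x)=(z(x)-I)1_{\{\|x\|^2\le Kd\}}-\E_{P_0}\big[(z-I)1_{\{\|x\|^2\le Kd\}}\big]\in\Sy_0,\\
f_U=\ip{U,Z},\qquad\Gamma(U)=\E_{P_0}f_U^2+C_1\rho\|U\|^2 .
\end{gather*}
The expectations are public, and by rotational symmetry they reduce to one-dimensional integrals. Call $(w,\theta')\in[0,1]^n\times\Sy_0$ \emph{feasible} for $Y$ if
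\begin{equation}\label{eq:feas}
\frac1n\sum_iw_i(t+f_U(Y_i))^2\le t^2+2t\ip{U,\theta'}+\Gamma(U)\qquad\text{for all }t\in\R,\ U\in\Sy_0 .
\end{equation}
This is a linear matrix inequality. It holds strictly at $(0,0)$, and decreasing $w$ preserves it.

For a small constant $c_1$, put
\[
\Lambda=\min\{L,\sqrt{dL}\},\qquad b=c_1/\Lambda,\qquad v=\rho\sqrt L/c_1,\qquad k=\eps'n/2 .
\]
Let $h$ be the Huber function with $h(0)=0$ whose derivative $h'(\lambda)$ is $\lambda/v$ clipped to $[-b,b]$. The function $H(\Delta)=\tr h(\Delta)$ is convex on $\Sy$, with gradient $h'(\Delta)$. Our score is
\[
F(\theta)=\min\{\del(w)+H(\theta-\theta'):\ (w,\theta')\text{ is feasible for }Y\},
\]
on the ball $\Omega=\{\theta\in\Sy:\|\theta\|\le2\rho\}$.

\begin{framed}\noindent\textbf{Algorithm 1 (One refinement step).}
\begin{enumerate}
\item Sample $\theta\in\Omega$ with density proportional to $e^{-kF(\theta)}$.
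\item If $F(\theta)>\min_\Omega F+s/k$, where $s=2D\log2+2\log(8/\delta')$, replace $\theta$ by a minimizer of $F$.
\item Output the Gaussian $\widehat P$ with $M(\widehat P)=I+\theta^\circ$.
\end{enumerate}
\end{framed}

The function $F$ is convex and $b\sqrt{d+1}$-Lipschitz, and it is computed by a well-bounded convex program. So Fact \ref{fact:sample} applies. Performing step 2 to additive accuracy $1/k$ affects only the constants below.

\subsection{Analysis}

\begin{lemma}[Privacy]\label{lem:halvepriv}
Algorithm 1 is $(\eps',\delta')$-DP.
\end{lemma}

\begin{proof}
Setting one weight to zero shows that $F$ has sensitivity $1/n$. So step 1 is an $\eps'$-DP exponential mechanism \cite{MT07}. Let $G=k(F-\min F)$, with minimizer $\theta_0$. Convexity gives $G((\theta+\theta_0)/2)\le G(\theta)/2$, and so $\int_\Omega e^{-G/2}\le2^D\int_\Omega e^{-G}$. On every dataset, step 2 therefore acts with probability at most $2^De^{-s/2}=\delta'/8$. This adds at most $(1+e^{\eps'})\delta'/8$ to the privacy inequality.
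\end{proof}

The next lemma identifies the score up to an additive error.

\begin{lemma}[The score is nearly $H$]\label{lem:sandwich}
Under the hypotheses of Theorem \ref{thm:halve}, there is $\theta^\star\in\Sy_0$ with $\|\theta^\star-(M-I)\|\le\rho/20$ such that, for all $\theta\in\Omega$,
\[
|F(\theta)-H(\theta-\theta^\star)|\le\mathcal E:=\eta+\tau_*+Cc_1^2\rho/L .
\]
\end{lemma}

\begin{proof}
\emph{Moments of the features.} Write $q_U=\ip{U,z-I}$ for $U\in\Sy_0$. By Fact \ref{fact:gauss}(i), $\|f_U\|_{L^8}\le16\|U\|$ under both $P$ and $P_0$. So $\varphi=(1,Z)$ is admissible. By Fact \ref{fact:gauss}(ii), for large $C_1$,
\[
|\E_Pf_U^2-\E_{P_0}f_U^2|\le(C_1-1)\rho\|U\|^2 .
\]
The same fact, H\"older's inequality and $P_0(\|x\|^2>Kd)\le1/K$ give
\[
|\E_Pf_U-\ip{U,M-I}|=\big|(\E_P-\E_{P_0})[q_U1_{\{\|x\|^2>Kd\}}]\big|\le C\rho K^{-1/4}\|U\|\le\rho\|U\|/40 .
\]
Let $T(U)=C(\sqrt L\|U\|+\Lambda\|U\|_{\op})$. If $L>d$, then $\Lambda\ge d$, and clipping makes $|f_U|\le T(U)$ everywhere. If $L\le d$, then $\Lambda=L$, and Fact \ref{fact:gauss}(iv) gives $P(|f_U|>T(U))\le\rho^2$. In both cases Cauchy--Schwarz gives
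\[
\E_Pf_U^2-\E_P\min(f_U^2,T(U)^2)\le C\rho\|U\|^2 .
\]
We may assume that $\sigma\le\rho/40$. Then Lemma \ref{lem:reg}(a) shows, for every $w$, that
\begin{equation}\label{eq:deficit}
\Gamma(U)-\frac1n\sum_iw_if_U(X_i)^2\le C\rho\|U\|^2+(\del(w)+\tau_*)T(U)^2 .
\end{equation}

\emph{Upper bound.} Take $w^*$ from Lemma \ref{lem:reg}(b), and put $\theta^\star=\frac1n\sum_iw^*_iZ(X_i)$. Then $\|\theta^\star-\E_PZ\|\le\sigma$, so $\theta^\star$ is within $\rho/20$ of $M-I$. Also $\frac1n\sum_iw_i^*f_U(X_i)^2\le\Gamma(U)$, so $(w^*,\theta^\star)$ is feasible for $X$. Setting the weights of corrupted points to zero gives $F(\theta)\le\tau_*+\eta+H(\theta-\theta^\star)$.

\emph{Lower bound.} Fix $\theta\in\Omega$, and let $G=h'(\theta-\theta^\star)$ and $U=G^\circ$. Then $\|U\|\le4\rho/v=4c_1/\sqrt L$ and $\|U\|_{\op}\le2b$. So $T(U)\le1/4$ if $c_1$ is small.

Let $(w,\theta')$ be feasible for $Y$. Put $w_i'=\min(w_i,w_i^*)1_{\{Y_i=X_i\}}$, so that $\tau':=\del(w')\le\del(w)+\eta+\tau_*$. Both $(w',\theta')$ and $(w',\theta^\star)$ are feasible for $X$. Let $\bar Z=\frac1n\sum_iw_i'Z(X_i)$. Use \eqref{eq:feas} with $t=\pm1/4$, together with \eqref{eq:deficit}. For $\vartheta\in\{\theta',\theta^\star\}$ we get
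\[
\tfrac12|\ip{U,\vartheta-\bar Z}|\le\frac{\tau'}{16}+C\rho\|U\|^2+\frac{\tau'+\tau_*}{16}.
\]
Since $\theta'-\theta^\star\in\Sy_0$, adding the two inequalities gives
\[
\ip{G,\theta'-\theta^\star}=\ip{U,\theta'-\theta^\star}\le\frac{\tau'}2+\frac{\tau_*}4+C\rho\|U\|^2\le\del(w)+\mathcal E .
\]
By convexity, $H(\theta-\theta')\ge H(\theta-\theta^\star)-\ip{G,\theta'-\theta^\star}$. Hence $\del(w)+H(\theta-\theta')\ge H(\theta-\theta^\star)-\mathcal E$.
\end{proof}

\begin{lemma}[Moments of Huber noise]\label{lem:huber}
Let $\Delta\in\Sy$ have density proportional to $e^{-kH}$, and let $r=\|\Delta\|$. For $p\ge4$,
\[
(\E r^p)^{1/p}\le\sqrt{\frac{(D+p)v}{k}}+\frac{5d^{3/2}+p}{kb}.
\]
\end{lemma}

\begin{proof}
Let $g(\lambda)=v\lambda+\lambda|\lambda|/b$, and consider the vector field $\Delta\mapsto g(\Delta)$. Since $h'(\lambda)g(\lambda)\ge\lambda^2$, we have $\ip{\nabla H,g(\Delta)}\ge r^2$. Also $\ip{\Delta,g(\Delta)}\le vr^2+r^3/b$.

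Let $\lambda_i$ be the eigenvalues of $\Delta$. By the Daleckii--Krein formula, the derivative of the field has as eigenvalues the divided differences of $g$ at $(\lambda_i,\lambda_j)$, for $i\le j$. Each is at most $v+(|\lambda_i|+|\lambda_j|)/b$. So the divergence is at most
\[
Dv+\frac{d+2}b\sum_i|\lambda_i|\le Dv+\frac{5d^{3/2}r}{b}.
\]
The density decays exponentially, so we may integrate the field $r^{p-2}g(\Delta)$ by parts:
\[
k\E r^p\le\E\operatorname{div}\big(r^{p-2}g(\Delta)\big)\le(D+p)v\,\E r^{p-2}+\frac{5d^{3/2}+p}b\,\E r^{p-1}.
\]
By Jensen's inequality, $x=(\E r^p)^{1/p}$ satisfies $kx^2\le(D+p)v+(5d^{3/2}+p)x/b$. Solving for $x$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:halve}]
Privacy is Lemma \ref{lem:halvepriv}. Let $c_2=10^{-5}$. We have $b\ge c_1/L$ and $\tau_*\le(c\rho^2)^{3/4}$. Choosing first $c_1$ and then $c$ small, we can therefore ensure $\mathcal E\le c_2b\rho/4$.

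Call $\theta$ \emph{good} if $\|\theta-\theta^\star\|\le\rho/10$. The function $t\mapsto h(\sqrt t)$ is concave and vanishes at $0$, so $H(\Delta)\ge h(\|\Delta\|)$. Since $vb\le\rho$, we have $h(\rho/10)\ge b\rho/200$. Also $\min F\le F(\theta^\star)\le\mathcal E$. By Lemma \ref{lem:sandwich},
\begin{equation}\label{eq:levelgood}
F(\theta)\le\min F+b\rho/400\quad\Longrightarrow\quad\theta\text{ is good}.
\end{equation}
In particular, step 2 never turns a good point into a bad one.

Suppose the minimum in \eqref{eq:halve} is $d^2+\log(1/\delta')$. Then $s/k\le b\rho/400$, so by \eqref{eq:levelgood} the point after step 2 is always good.

Otherwise put $p=c_2kb\rho$. Then \eqref{eq:halve} gives $p\ge\max\{4,2\log(4/\beta')\}$. Because $d^{3/2}\Lambda\le d^2\sqrt L$, it also gives
\[
\sqrt{Dv/k}\le\rho/200\qquad\text{and}\qquad 5d^{3/2}/(kb)\le\rho/200 .
\]
Moreover, $pv/k=c_2\rho vb\le c_2\rho^2$ and $p/(kb)=c_2\rho$. Lemma \ref{lem:huber} thus gives $(\E r^p)^{1/p}\le\rho/50$, and hence $\Pr[r>\rho/10]\le e^{-p}$. All good points lie in $\Omega$. By Lemma \ref{lem:sandwich}, step 1 returns a bad point with probability at most
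\[
e^{2k\mathcal E}\frac{e^{-p}}{1-e^{-p}}\le2e^{-p/2}\le\beta'/2 .
\]
Finally, a good $\theta$ gives $\|M(\widehat P)-M\|\le3\rho/20$ and $M(\widehat P)\succeq(1-2\rho)I$. So $\dist(P,\widehat P)\le\rho/2$.
\end{proof}

\section{Proofs of the Upper Bounds}\label{sec:together}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Run Theorem \ref{thm:coarse} with budget $(\eps/2,\delta/2)$. Then run Theorem \ref{thm:halve} on the same data with $\rho=\rho_0,\rho_0/2,\dots$, stopping when the guaranteed error is at most $c\alpha$. By Fact \ref{fact:gauss}(ii), the final total variation error is then at most $\alpha$.

Number the rounds $i=1,2,\dots$ from the last one backwards. Round $i$ has $\rho\ge c\alpha2^i$, and we give it
\[
\eps'=\tfrac\eps4(2/3)^i,\qquad\delta'=2^{-i-1}\delta,\qquad\beta'=2^{-i-1}\beta .
\]
Basic composition gives $(\eps,\delta)$-DP. The first term of the sample bound gives $\gamma\le c\rho^2$ in every round, and $\eta\le c\alpha/L$ gives the required bound on $\eta$. In round $i$, condition \eqref{eq:halve} follows from
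\[
n\ge C(3/4)^i\,\frac{d^2\sqrt L+L(\ell+i)}{\alpha\eps},
\]
which holds for all $i$ by the second term. The second and third terms also cover Theorem \ref{thm:coarse}. A union bound over regularity, preprocessing, the samplers and the rounds bounds the failure probability by $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Take $B=O(\log(\kappa R))$. Let $\mathcal G$ be the set of pairs $(\mu,\Sigma)$ whose entries are multiples of $c\alpha/d$, with mean entries bounded by $2(R+\kappa)$ and covariance entries bounded by $2\kappa$. Its size $N$ satisfies $\log N=O(d^2\log(d\kappa/\alpha)+d\log R)$.

Run Theorem \ref{thm:approx} with accuracy $c\alpha$, failure probability $\beta/2$ and $\delta=\eps\beta/(2N)$, and round its output to $\mathcal G$. Since $\Sigma\succeq I$, rounding an accurate output keeps the error below $\alpha$. With probability $\beta/2$, discard the result and output a uniform element of $\mathcal G$ instead. Pairs that do not describe a Gaussian are finally replaced by $(0,I)$.

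Let $p,p'$ be the laws on $\mathcal G$ for two neighboring datasets before mixing, and $q,q'$ the laws after. For each $y\in\mathcal G$,
\[
q(y)\le(1-\tfrac\beta2)e^\eps p'(y)+\delta+\tfrac\beta{2N}\le e^\eps q'(y),
\]
because $\delta\le(e^\eps-1)\beta/(2N)$. So the algorithm is $\eps$-DP. The term $\log(2+\eps/\delta)/\eps$ is $O(\log(N/\beta)/\eps)$. Its parts $d^2L/\eps$ and $\log(1/\beta)/\eps$ are absorbed by the middle term of the sample bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ineff}]
We replace Algorithm 1 by an exponential mechanism with a minimum-distance score, in the spirit of \cite{BKSW21,AAK21}. For $\theta\in\Omega\cap\Sy_0$, let $P_\theta$ be the Gaussian with $M(P_\theta)=I+\theta$. Let $F(\theta)$ be the largest discrepancy between $P_\theta$ and the empirical measure of $Y$ on a set $\{q>0\}$, where $q$ is a quadratic. This score has sensitivity $1/n$.

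Gaussian log-likelihood ratios are quadratics, so Lemma \ref{lem:reg}(c) gives $|F(\theta)-\TV(P_\theta,P)|\le\eta+\sigma$. By Fact \ref{fact:gauss}, $\TV(P_\theta,P)$ is within constant factors of $\|\theta-(M-I)\|$. Let $\eta+\sigma\le c\rho$. Then points farther than $\rho/10$ from $M-I$ have score at least $c'\rho$ above all points within $c'\rho$ of it, for a constant $c'>0$. The mechanism thus fails with probability at most $(2/c')^De^{-c'\eps'n\rho/2}$. So $\eps'n\ge C(d^2+\log(1/\beta'))/\rho$ can replace \eqref{eq:halve} in the two preceding proofs.
\end{proof}

\section{Pure DP Computational Lower Bound}\label{sec:lower}

\paragraph{High-level overview} We define the two testing problems, prove part (i) of Theorem \ref{thm:lower}, and then give the reductions for part (ii). In this section $L=\log(1/\alpha)$, $k=\lfloor d/2\rfloor$ and $m=\lceil25a\rceil$. The variable $G$ is a standard normal with density $\phi$, and $C_m$ denotes constants that depend only on $m$. We assume throughout that $\alpha$ is small in terms of $m$.

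\subsection{The Testing Problems}

\begin{lemma}[Moment matching, after \cite{DKS17}]\label{lem:match}
Let $h_1(t)=t$ and $h_2(t)=(t^2-1)/2$. For $j=1,2$ there is a function $g_j$ with $\E[g_j(G)G^i]=0$ for $0\le i\le m$ such that
\[
\|g_j\|_\infty\le C_m\alpha^{-1/2},\qquad\E|g_j(G)-h_j(G)|\le C_mL^{-j/2}.
\]
\end{lemma}

\begin{proof}
Let $T=\sqrt L$. Let $q_0,\dots,q_m$ be the polynomials of degree at most $m$ with $\int_{-1}^1q_i(s)s^{i'}ds=1_{\{i=i'\}}$ for $0\le i'\le m$. Put $c_i=\E[h_j(G)(G/T)^i1_{\{|G|\le T\}}]$ and
\[
g_j(t)=1_{\{|t|\le T\}}\Big(h_j(t)-\frac1{T\phi(t)}\sum_{i=0}^mc_iq_i(t/T)\Big).
\]
The moments vanish by construction. We claim that $|c_i|\le C_mT^{-j}$. For $i\ge j$ this is immediate. For $i<j$ we have $\E[h_j(G)G^i]=0$, so $c_i$ is a Gaussian tail integral of size $O(T^2e^{-T^2/2})$. The bound on the supremum now follows from $\phi(T)=\sqrt{\alpha/(2\pi)}$. Finally,
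\[
\E|g_j-h_j|\le\E\big[|h_j|1_{\{|G|>T\}}\big]+\sum_i|c_i|\int_{-1}^1|q_i|\le C_mT^{-j}.\qedhere
\]
\end{proof}

Let $K$ be a large absolute constant. In each problem the null is $\cN(0,I_d)$. The alternative draws a hidden parameter once, and then draws i.i.d.\ samples from a distribution that we specify by its likelihood ratio against the null.

\paragraph{Problem I} Write a sample as $(x,y)\in\R^k\times\R^k$, ignoring the last coordinate if $d$ is odd. Draw $V\in\R^{k\times k}$ with i.i.d.\ $\cN(0,(K\alpha/k)^2)$ entries. With $s=\|Vx\|$, the distribution $Q_V$ has likelihood ratio
\[
1+s\,g_1\big(\ip{Vx,y}/s\big)\,1_{\{0<s\le\alpha^{2/3}\}}.
\]

\paragraph{Problem II} Draw $v$ uniformly from the unit sphere of $\R^d$. The distribution $Q_v$ has likelihood ratio $1+K\alpha\,g_2(\ip{v,x})$.

\medskip
By Lemma \ref{lem:match}, both ratios lie in $[0,2]$ and have mean $1$. Let $P_V$ be the Gaussian in which $x\sim\cN(0,I)$ and $y\mid x\sim\cN(Vx,I)$. Let $P_v=\cN(0,I+K\alpha vv^\top)$.

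\begin{lemma}[Closeness to Gaussians]\label{lem:close}
If $\|V\|\le2K\alpha$, then $\TV(Q_V,P_V)\le C_m\alpha/\sqrt L$. Also $\TV(Q_v,P_v)\le C_m\alpha/L$.
\end{lemma}

\begin{proof}
By Taylor's theorem, the likelihood ratios of $\cN(s,1)$ and $\cN(0,1+s)$ against $\cN(0,1)$ are $1+sh_1$ and $1+sh_2$, up to an error $O(s^2)$ in $L^1$. With Lemma \ref{lem:match}, this gives the second claim. For the first, condition on $x$ and use $\E s^2=\|V\|^2$:
\[
\TV(Q_V,P_V)\le\E_x\Big[Cs^2+\frac{C_ms}{\sqrt L}+s1_{\{s>\alpha^{2/3}\}}\Big]\le\frac{C_m\|V\|}{\sqrt L}+C\alpha^{-2/3}\|V\|^2.\qedhere
\]
\end{proof}

\subsection{Low-Degree and Statistical Query Hardness}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Let $1+u_V$ be the likelihood ratio in Problem I, and let $\chi(V,V')=\E_{\rm null}[u_Vu_{V'}]$. Given $x$, the function $u_V$ depends on $y$ only through $\ip{\omega,y}$, where $\omega=Vx/\|Vx\|$. It is bounded by $1$, and its Hermite coefficients of degree at most $m$ vanish. Hence $|\chi(V,V')|\le\E_x|\ip{\omega,\omega'}|^{m+1}$.

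For independent $V,V'$ and fixed $x\ne0$, the vectors $\omega,\omega'$ are independent and uniform on the sphere of $\R^k$. Let $r$ be the largest even integer with $r(m+1)\le\sqrt k$. Jensen's inequality and the moments of the sphere give
\[
\|\chi\|_{L^r}\le\big(r(m+1)/k\big)^{(m+1)/2}\le k^{-(m+1)/4}.
\]
The same argument applies to Problem II with $\omega=v$.

Let $n\le d^{3a+3}\le k^{m/4}$. Project the $n$-sample likelihood ratio, minus $1$, onto sums of functions that each depend on at most $r$ samples. This space contains all polynomials of degree $r$. The projection has squared norm
\[
\sum_{j=1}^r\binom nj\E\chi^j\le\sum_{j\ge1}k^{-j/4}=o(1),
\]
and Cauchy--Schwarz gives the low-degree claim.

Next fix a query $f$ with values in $[-1,1]$, and let $\tau=k^{-m/8}\le d^{-3a}$. Let $A=\{V:\E_{\rm null}[fu_V]>\tau\}$ have probability $p$. By Cauchy--Schwarz and H\"older,
\[
\tau^2p^2\le\E[1_A(V)1_A(V')\chi(V,V')]\le p^{2-2/r}\|\chi\|_{L^r},
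\]
so $p\le k^{-r/8}$. The same holds for $-f$. By a union bound, null answers are valid responses to $2^{c_a\sqrt d}$ adaptive queries with probability $1-o(1)$ over the hidden parameter.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Let $\mathcal M$ be the learner. By rescaling, we may assume that it is accurate whenever $\frac23I\preceq\Sigma\preceq\frac43I$. Its sample size is at most $d^{3a+3}$. By Fact \ref{fact:gauss} there is an absolute constant $C_0$ such that $\TV(\widehat P,P)\le\alpha$ implies $\dist(\widehat P,P)\le C_0\alpha$. Say that $\widehat P$ is \emph{near} $P$ when the latter inequality holds. Nearness can be checked efficiently, and it implies $\TV(\widehat P,P)\le C\alpha$.

If $\TV(Q,P)\le\eta$, then samples from $Q^n$ and $P^n$ can be coupled to differ in at most $10\eta n$ points with probability $0.9$. Group privacy then gives, for every event $A$,
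\begin{equation}\label{eq:group}
\Pr[\mathcal M(Q^n)\in A]\le0.1+e^{10\eps\eta n}\Pr[\mathcal M(P^n)\in A].
\end{equation}
One of the following two cases holds.

\emph{Case 1: $n\le2c_ad^2\sqrt L/(\alpha\eps)$.} We solve Problem I. Draw $U$ from the same law as $V$. Map each sample $(x,y)$ to $(x,y+Ux)$ and run $\mathcal M$. Declare ``null'' if the output is near $P_U$.

With probability $1-o(1)$ we have $\|U\|,\|V\|\le2K\alpha$. Under the null, the mapped samples come from $P_U$. So we declare ``null'' with probability at least $0.9-o(1)$.

Under the alternative, the mapped distribution is within $\eta=C_m\alpha/\sqrt L$ of $P_{U+V}$, by Lemma \ref{lem:close}. Put $W=U+V$. Given $W$, the matrix $U$ is independent of $\mathcal M(P_W^n)$, and it has independent Gaussian entries of variance $(K\alpha/k)^2/2$.

Suppose one output is near both $P_U$ and $P_{U'}$. Whitening $P_U$ turns $P_{U'}$ into $P_{U'-U}$, so $\|U-U'\|\le\dist(P_{U'},P_U)\le C\alpha$ by Fact \ref{fact:gauss}(iii). For each output, the matrices $U$ that make it near $P_U$ therefore lie in a ball of radius $C\alpha$ in $\R^{k^2}$. This ball has volume at most $(C\sqrt{2\pi e}\,\alpha/k)^{k^2}$, and the conditional density of $U$ is at most $(\sqrt\pi K\alpha/k)^{-k^2}$. For large $K$ we conclude that
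\[
\Pr[\mathcal M(P_W^n)\text{ is near }P_U]\le\big(C\sqrt{2e}/K\big)^{k^2}\le e^{-k^2}.
\]
For small $c_a$ we have $10\eps\eta n\le k^2/2$. Average \eqref{eq:group} over $U$ and $V$. Under the alternative, we declare ``null'' with probability at most $0.1+e^{-k^2/2}+o(1)$.

\emph{Case 2: $n\le2c_aL\log(1/\beta)/(\alpha\eps)$.} We solve Problem II. Run $\mathcal M$, and declare ``null'' if the output is near $\cN(0,I)$. Under the null this happens with probability at least $0.9$.

By Fact \ref{fact:gauss}(iii), $\TV(P_v,\cN(0,I))\ge cK\alpha$. For large $K$, an output near $\cN(0,I)$ is therefore inaccurate for $P_v$, and it has probability at most $\beta$ on $P_v^n$. Apply \eqref{eq:group} with $\eta=C_m\alpha/L$. For small $c_a$ we have $10\eps\eta n\le\frac12\log(1/\beta)$. Under the alternative, we thus declare ``null'' with probability at most $0.1+\sqrt\beta<0.42$.

In both cases the advantage exceeds $1/3$.
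\end{proof}

\section{Conclusion}

We gave efficient private Gaussian learners that lose only the factors $\sqrt{\log(1/\alpha)}$ and $\log(1/\alpha)$, and evidence that pure DP requires both. Three questions remain.
\begin{enumerate}
\item Our lower bound relies on group privacy, so it says nothing about approximate DP with $\delta=1/\poly(n)$. Can an efficient algorithm avoid the factor $\sqrt{\log(1/\alpha)}$ there?
\item Problem II is an instance of non-Gaussian component analysis, but Problem I hides a different direction in each sample. Does its hardness follow from a more standard assumption?
\item Our algorithms solve semidefinite programs inside a log-concave sampler. Can the same sample bounds be attained in time close to that of computing an empirical covariance?
\end{enumerate}

\end{document}
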